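\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\title[Uniqueness for semilinear transport equations]{An elementary proof of uniqueness for coefficients in semilinear transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai, Uhlmann and Zhou proved that the absorption coefficient and the nonlinear term of a time-dependent semilinear transport equation are determined by the outgoing flux of small initial data. We give a short proof that uses Gronwall's inequality along characteristics, with no linearization and no Carleman estimate. It treats Euclidean domains and non-trapping manifolds together, needs no symmetry or support condition on the coefficients, and allows the scattering coefficient to be unknown.
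\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns an inverse problem for a transport equation with nonlinear absorption. Let $M$ be either a bounded open convex set $\Omega\subset\R^d$ with smooth boundary, or the interior of a compact non-trapping Riemannian manifold with smooth strictly convex boundary. In both cases the dimension is $d\geq2$. We write $p=(x,v)$ for a point of the unit sphere bundle $SM$, which is $\Omega\times\mathbb S^{d-1}$ in the first case. With $n$ the outer unit normal, put
$$
\p_\pm SM:=\{(x,v):\,x\in\p M,\ |v|=1,\ \pm\langle n(x),v\rangle>0\},
$$
and let $SM_T:=(0,T)\times SM$ and $\p_\pm SM_T:=(0,T)\times\p_\pm SM$. Let $X$ be the geodesic vector field, so that $X=v\cdot\nabla_x$ on $\Omega$. We study the problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{rcll}
\p_tf+Xf+\sigma f+N(x,v,f)&=&Kf&\hbox{in }SM_T,\\
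f&=&h&\hbox{on }\{0\}\times SM,\\
f&=&0&\hbox{on }\p_-SM_T.
\end{array}\right.
\end{equation}
Here $\sigma=\sigma(x,v)$ and
$$
Kf(t,x,v):=\int_{S_xM}\mu(x,v',v)f(t,x,v')\,d\omega(v'),
$$
where $\omega$ is the rotation invariant probability measure on the fiber $S_xM$. For small $h\in L^\infty(SM)$ there is a unique small solution (see Section~\ref{sec:forward}), and the measurement is
$$
\A_{\sigma,\mu,N}(h):=f|_{\p_+SM_T}\in L^\infty(\p_+SM_T).
$$

Lai, Uhlmann and Zhou \cite{LUZ} showed that this operator determines $\sigma$ and an analytic $N$. They differentiate the solution to all orders in the amplitude of $h$ and obtain an inverse source problem for each Taylor coefficient of $N$. These problems are solved inductively by Carleman and energy estimates, following the method of \cite{BK,MY}. The Euclidean and Riemannian cases use different Carleman weights.

Another approach to inverse transport separates the unscattered particles from the scattered ones by concentrating the data. We take this idea from Choulli and Stefanov \cite{CS96,CS99}. The work closest to ours in method is that of Stefanov and Zhong \cite{SZ} on the stationary two-photon absorption equation. They use sources concentrated in direction, and in the absence of scattering they reduce the equation to a Riccati equation on each line. Concentrated data are combined with linearization in \cite{LZbgk} for the BGK model, while oscillating data serve to suppress the scattering in \cite{BB,LZ}. In these works the absorption coefficients that are recovered do not depend on $v$.

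The additional observation made here concerns the choice of $h$. Given two media, we take a \emph{stationary solution of the scattering-free nonlinear equation of the first medium} and cut it off to a narrow beam. We follow the beam to the boundary in the first medium and then back from the boundary in the second. This shows that the two scattering-free equations have the same small stationary solutions, and the coefficients can be read off from those.

\subsection{Main results}
Throughout, $T$ is any number greater than the supremum of the lengths of geodesics in $M$. For $M=\Omega$ this means $T>\operatorname{diam}\Omega$. Equalities between $L^\infty$ functions hold almost everywhere. As in \cite{LUZ}, the first class of nonlinear terms is defined by the condition
\begin{equation}\label{eq:analytic}
z\mapsto N(\cdot,z)\in L^\infty(SM)\ \hbox{ is analytic on }\R,\qquad N(\cdot,0)=\p_zN(\cdot,0)=0.
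\end{equation}

\begin{theorem}\label{thm:main}
For $j=1,2$, let $\sigma_j$ and $\mu_j$ be $L^\infty$ functions and let $N_j$ satisfy \eqref{eq:analytic}. Suppose that, for some small $\delta>0$,
\begin{equation}\label{eq:data}
\A_{\sigma_1,\mu_1,N_1}(h)=\A_{\sigma_2,\mu_2,N_2}(h)\quad\hbox{whenever }\|h\|_{L^\infty(SM)}\leq\delta.
\end{equation}
Then $\sigma_1=\sigma_2$ in $SM$ and $N_1=N_2$ in $SM\times\R$.
\end{theorem}

\begin{remark}
The case $M=\Omega$ contains the main theorem \cite[Theorem~1.1]{LUZ}. That theorem assumes in addition that $\mu_1=\mu_2\geq0$, that absorption dominates scattering, and that the coefficients are even in the direction variable and vanish near an equator of $\mathbb S^{d-1}$. The Riemannian case with $\mu_1=\mu_2=0$ contains \cite[Theorem~1.3]{LUZ}.
\end{remark}

The proof does not distinguish the linear part of the absorption from the nonlinear part. It works with the sum
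$$
a(p,z):=\sigma(p)z+N(p,z),
$$
and requires only that $a$ be Borel and that, for some $L,R>0$,
\begin{equation}\label{eq:lip}
a(p,0)=0,\qquad |a(p,z)-a(p,z')|\leq L|z-z'|\quad\hbox{for }p\in SM,\ |z|,|z'|\leq R.
\end{equation}

\begin{theorem}\label{thm:lip}
For $j=1,2$, let $\mu_j$ be an $L^\infty$ function and let $a_j=\sigma_jz+N_j$ satisfy \eqref{eq:lip}. If \eqref{eq:data} holds for some small $\delta>0$, then for almost every $p\in SM$,
$$
a_1(p,z)=a_2(p,z)\quad\hbox{for all }|z|\leq e^{-2LT}\delta.
$$
\end{theorem}

The other two main results of \cite{LUZ}, Theorems~1.2 and~1.4 there, concern nonlinear terms of product form. We recover them as well, including the two-photon example given in that paper. Write $\av f(t,x):=\int_{S_xM}f(t,x,v)\,d\omega(v)$.

\begin{theorem}\label{thm:product}
For $j=1,2$, let $\sigma_j,\mu_j,q_j$ be $L^\infty$ functions and let $N_j=q_j(x,v)N_0(f)$. Assume one of the following:
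\begin{enumerate}
\item[(a)] $N_0$ is a function with $N_0''(0)>0$, $|N_0(z)|\leq C|z|^\ell$ and $|N_0'(z)|\leq C|z|^{\ell-1}$ for some $\ell\geq2$;
\item[(b)] $N_0(f)=f\av f$ and $\mu_1=\mu_2$.
\end{enumerate}
Then \eqref{eq:data} implies $\sigma_1=\sigma_2$ and $q_1=q_2$ in $SM$.
\end{theorem}

\begin{remark}
Besides its four uniqueness theorems, \cite{LUZ} proves $L^2$ stability estimates that use only the multiples of one initial datum. We do not reprove those estimates. Our argument relies on the freedom to choose $h$ in \eqref{eq:data}, which is the hypothesis of all four theorems.
\end{remark}

Section~\ref{sec:prelim} sets up the forward problem and bounds the scattering produced by a narrow beam. Theorems~\ref{thm:main} and~\ref{thm:lip} are proved in Section~\ref{sec:inverse}. Section~\ref{sec:product}, on which they do not depend, contains the proof of Theorem~\ref{thm:product}. No result of \cite{LUZ} is used.

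\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\phi_t$ be the geodesic flow, and let $\tau_+(p)$ and $\tau_-(p)$ be the forward and backward exit times of $p$. In the Euclidean case $\phi_t(x,v)=(x+tv,v)$. A particle that starts from $p$ at time $0$ and is not scattered is observed at
$$
\mathbf e(p):=\big(\tau_+(p),\phi_{\tau_+(p)}p\big)\in\p_+SM_T.
$$
The map $\mathbf e$ is a bijection from $SM$ onto $\{(s,\eta):\eta\in\p_+SM,\ 0<s<\tau_-(\eta)\}$, with inverse $(s,\eta)\mapsto\phi_{-s}\eta$. In these coordinates the volume of $SM$ is $\langle n,v\rangle\,ds\,d\eta$, where $\langle n,v\rangle>0$ is evaluated at $\eta$. This is Santal\'o's formula \cite[Chapter~3]{PSU}, which on $\Omega$ amounts to Fubini's theorem. We use it only in the form
\begin{equation}\label{eq:null}
\mathbf e\hbox{ and }\mathbf e^{-1}\hbox{ map null sets to null sets.}
\end{equation}

We need Gronwall's inequality in both time directions. If $y$ is absolutely continuous on an interval $I$ of length at most $T$, and $|y'|\leq L|y|+b$ with $b\geq0$, then
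\begin{equation}\label{eq:gronwall}
|y(t_1)|\leq e^{LT}\Big(|y(t_0)|+\int_Ib\,dt\Big)\quad\hbox{for all }t_0,t_1\in I.
\end{equation}

\subsection{Forward problem}\label{sec:forward}
Let $a$ satisfy \eqref{eq:lip}. We redefine $a(p,z):=a(p,\pm R)$ for $\pm z>R$, so that \eqref{eq:lip} holds for all $z,z'$. Fix bounded Borel representatives of $h$ and $\mu$, with $|\mu|\leq\mu^0$. As usual, \eqref{eq:main} is understood along characteristics:
\begin{equation}\label{eq:integral}
f(t,p)=h(\phi_{-t}p)\one_{\{t<\tau_-(p)\}}+\int_0^{\min\{t,\tau_-(p)\}}\big(Kf-a(\cdot,f)\big)(t-s,\phi_{-s}p)\,ds.
\end{equation}
For $\kappa>L+\mu^0$, the right-hand side is a contraction on the bounded Borel functions on $[0,T]\times SM$ with the norm $\sup e^{-\kappa t}|f|$. It preserves the closed set of functions satisfying
\begin{equation}\label{eq:bound}
|f(t,p)|\leq e^{(L+\mu^0)t}\sup|h|.
\end{equation}
Hence \eqref{eq:integral} has a unique bounded solution, and this solution obeys \eqref{eq:bound}. If $\sup|h|\leq\delta\leq Re^{-(L+\mu^0)T}$, then $|f|\leq R$, so the redefinition of $a$ has no effect and $f$ is the unique small solution of \eqref{eq:main}. This is what we mean by small $\delta$.

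Formula \eqref{eq:integral} with $p\in\p_+SM$ gives the outgoing trace. By \eqref{eq:null} and Fubini's theorem, a different choice of representatives changes $f$ and its trace only on null sets.

\subsection{Scattering of a narrow beam}
We call a Borel set $E\subset SM$ \emph{$\varepsilon$-thin} if
$$
\omega\big(\{v\in S_xM:\ t<\tau_-(x,v),\ \phi_{-t}(x,v)\in E\}\big)\leq\varepsilon\quad\hbox{for all }x\in M,\ 0\leq t\leq T.
$$
For every $\varepsilon>0$, finitely many $\varepsilon$-thin sets cover $SM$. On $\Omega$, take the sets $\Omega\times V$ with $\omega(V)\leq\varepsilon$. On a manifold, take sets of small diameter. Indeed, after embedding $\overline M$ in a closed manifold, the flow is uniformly continuous for $0\leq t\leq T$. The image of such a set therefore has small diameter, and so it meets each fiber in a set of uniformly small measure.

\begin{lemma}\label{lem:beam}
If $h$ vanishes outside an $\varepsilon$-thin set, then the solution of \eqref{eq:integral} satisfies
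$$
|Kf|\leq C\varepsilon\sup|h|\quad\hbox{on }[0,T]\times SM,
$$
where $C$ depends only on $L$, $\mu^0$ and $T$.
\end{lemma}

\begin{proof}
Let $k(t):=\sup_{[0,t]\times SM}|Kf|$. Since $|a(p,z)|\leq L|z|$, inequality \eqref{eq:gronwall} on the characteristic ending at $(t,p)$ gives
$$
|f(t,p)|\leq e^{LT}\Big(|h(\phi_{-t}p)|\one_{\{t<\tau_-(p)\}}+\int_0^tk(s)\,ds\Big).
$$
Integrating over a fiber and using thinness, we get
$$
k(t)\leq\mu^0e^{LT}\Big(\varepsilon\sup|h|+\int_0^tk(s)\,ds\Big).
$$
The integral form of Gronwall's inequality finishes the proof.
\end{proof}

\section{Inverse problems in Euclidean space and on manifolds}\label{sec:inverse}

\subsection{Stationary solutions}
Let $a_1,a_2$ satisfy \eqref{eq:lip}, and extend them as in Section~\ref{sec:forward}. For $z\in\R$, let $u_j^z$ solve
\begin{equation}\label{eq:stationary}
Xu_j^z+a_j(p,u_j^z)=0\quad\hbox{in }SM,\qquad u_j^z=z\quad\hbox{on }\p_+SM.
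\end{equation}
On each geodesic this is a scalar ordinary differential equation that is Lipschitz in the unknown. Picard iteration gives a unique solution, which is Borel in $p$ and absolutely continuous along geodesics. By \eqref{eq:gronwall}, $u_j^z(p)$ is continuous in $z$ and
\begin{equation}\label{eq:two-sided}
e^{-LT}|z|\leq|u_j^z(p)|\leq e^{LT}|z|.
\end{equation}
For $z\neq0$ the solution thus never vanishes along a geodesic, so it has the sign of $z$.

\subsection{Recover $\sigma$ and the nonlinear term}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Put $\delta_1:=e^{-LT}\delta$ and fix $|z|\leq\delta_1$.

\smallskip
\noindent\textit{Step 1: The stationary solutions agree.}
Let $E$ be $\varepsilon$-thin and choose
$$
h:=u_1^z\,\one_E.
$$
Then $|h|\leq\delta$ by \eqref{eq:two-sided}. Let $f_j$ be the solution in the $j$-th medium with initial datum $h$. For $p\in E$, set
$$
y_j(t):=f_j(t,\phi_tp)-u_j^z(\phi_tp),\qquad 0\leq t\leq\tau_+(p).
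$$
Subtracting \eqref{eq:stationary} from the equation for $f_j$, and using \eqref{eq:lip} and Lemma~\ref{lem:beam}, we find
$$
|y_j'|\leq L|y_j|+C\varepsilon.
$$
Here and below, $C$ is independent of $\varepsilon$, $E$ and $p$. The values at the endpoints are
$$
y_1(0)=0,\qquad y_2(0)=u_1^z(p)-u_2^z(p),\qquad y_j(\tau_+(p))=f_j(\mathbf e(p))-z.
$$
By \eqref{eq:data} and \eqref{eq:null}, we have $y_1(\tau_+(p))=y_2(\tau_+(p))$ for almost every $p\in E$. Applying \eqref{eq:gronwall} to $y_1$ forward in time shows that this common value is at most $C\varepsilon$ in modulus. Applying it to $y_2$ backward in time then gives
$$
|u_1^z(p)-u_2^z(p)|\leq C\varepsilon\quad\hbox{for almost every }p\in E.
$$
Since finitely many $\varepsilon$-thin sets cover $SM$, the bound holds almost everywhere in $SM$. Letting $\varepsilon\to0$ along a sequence, we obtain $u_1^z=u_2^z$ almost everywhere.

\smallskip
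\noindent\textit{Step 2: The equations agree.}
By \eqref{eq:null}, for almost every $\eta\in\p_+SM$ the two functions $s\mapsto u_j^z(\phi_{-s}\eta)$ agree almost everywhere. They are absolutely continuous, so their derivatives also agree almost everywhere. By \eqref{eq:stationary} and \eqref{eq:null},
\begin{equation}\label{eq:agree}
a_1(p,u_1^z(p))=a_2(p,u_1^z(p))
\end{equation}
for almost every $p$. For $p$ outside a single null set, \eqref{eq:agree} holds for all rational $z\in[-\delta_1,\delta_1]$, and hence by continuity for all $z\in[-\delta_1,\delta_1]$. By \eqref{eq:two-sided}, the sign of $u_1^z$ and the intermediate value theorem, the corresponding values $u_1^z(p)$ cover $[-e^{-LT}\delta_1,e^{-LT}\delta_1]$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:analytic}, near $z=0$ the function $a_j=\sigma_jz+N_j$ is a power series without constant term that converges absolutely in $L^\infty(SM)$. Choose Borel representatives of its coefficients that are bounded by their $L^\infty$ norms. Then \eqref{eq:lip} holds for any $R$ below the radius of convergence. After decreasing $\delta$ if necessary, Theorem~\ref{thm:lip} shows that the analytic map
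$$
\R\ni z\mapsto(\sigma_1-\sigma_2)z+N_1(\cdot,z)-N_2(\cdot,z)\in L^\infty(SM)
$$
vanishes near $0$, and therefore on all of $\R$. Its derivative at $0$ is $\sigma_1-\sigma_2$. Thus $\sigma_1=\sigma_2$, and then $N_1=N_2$.
\end{proof}

\section{Nonlinear terms of product form}\label{sec:product}

\subsection{The case of a function $N_0$}

\begin{proof}[Proof of Theorem~\ref{thm:product}(a)]
Condition \eqref{eq:lip} holds, so Theorem~\ref{thm:lip} gives
$$
(\sigma_1-\sigma_2)z+(q_1-q_2)N_0(z)=0\quad\hbox{for all small }z.
$$
Dividing by $z$ and letting $z\to0$ yields $\sigma_1=\sigma_2$. Since $N_0''(0)>0$, we have $N_0(z)\neq0$ for small $z\neq0$, and so $q_1=q_2$.
\end{proof}

\subsection{The case $N_0(f)=f\av f$}
This term is negligible on a narrow beam. We therefore superpose the beam on a background solution, as in \cite{SZ}. The forward problem is solved as in Section~\ref{sec:forward}, after truncating $f$ to $[-1,1]$ in the quadratic term, and small data give $|f|\leq C\sup|h|$. Note also that the proof of Lemma~\ref{lem:beam} is unchanged if $a$ and $\mu$ depend on $t$.

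\begin{proof}[Proof of Theorem~\ref{thm:product}(b)]
\textit{Step 1: An integral identity.}
Let $\lambda>0$ be small and let $E$ be $\varepsilon$-thin. In the $j$-th medium, let $f_j$ and $\tilde f_j$ be the solutions with initial data $\lambda\tau_-$ and $\lambda(\tau_-+\one_E)$. Then $w_j:=(\tilde f_j-f_j)/\lambda$ has initial datum $\one_E$ and solves
$$
\big(\p_t+X+\sigma_j+q_j\av{f_j}\big)w_j=Kw_j-q_j\tilde f_j\av{w_j}.
$$
The right-hand side is a scattering operator applied to $w_j$, and its kernel is bounded independently of $E$. By Lemma~\ref{lem:beam} it is $O(\varepsilon)$. For $p\in E$ it follows that
$$
w_j(\mathbf e(p))=e^{-I_j(p)}+O(\varepsilon),\qquad I_j(p):=\int_0^{\tau_+(p)}\big(\sigma_j+q_j\av{f_j}\big)(t,\phi_tp)\,dt.
$$
The traces of $w_1$ and $w_2$ agree by \eqref{eq:data}, and $I_j$ does not depend on $E$. Covering $SM$ and letting $\varepsilon\to0$, we get $I_1=I_2$ almost everywhere.

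Now let $\lambda\to0$ along a sequence. Since $f_j=O(\lambda)$, we obtain $\int_0^{\tau_+(p)}(\sigma_1-\sigma_2)(\phi_tp)\,dt=0$ for almost every $p$. Differentiation along geodesics gives $\sigma_1=\sigma_2$, and we take the same representative for both. Let $F$ solve \eqref{eq:main} with these linear coefficients, $N=0$ and $h=\tau_-$. The difference $f_j/\lambda-F$ solves the linear equation with zero data and a source of size $O(\lambda)$, so it is $O(\lambda)$ uniformly by Gronwall's inequality. Dividing $I_1-I_2=0$ by $\lambda$ and passing to the limit, we find
\begin{equation}\label{eq:volterra}
\int_0^{\tau_+(p)}\big((q_1-q_2)\av F\big)(t,\phi_tp)\,dt=0\quad\hbox{for almost every }p.
\end{equation}

\smallskip
\noindent\textit{Step 2: Inversion.}
Because $\p M$ is smooth and compact, at every $x$ there is a cone of directions of fixed aperture on which $\tau_-$ exceeds a fixed positive constant. Hence
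$$
\av F(0,x)=\av{\tau_-}(x)\geq c>0.
$$
For $h=\tau_-$, the first term in \eqref{eq:integral} is $\max\{\tau_--t,0\}$, so $|F(s,\cdot)-F(0,\cdot)|\leq Cs$. Applying \eqref{eq:bound} to the solution $F(\cdot+s,\cdot)-F$ shows that $F$ is uniformly Lipschitz in $t$.

For $\eta\in\p_+SM$, put $Q(r):=(q_1-q_2)(\phi_{-r}\eta)$, and let $\rho(t,r)$ be the value of $\av F(t,\cdot)$ at the base point of $\phi_{-r}\eta$. By \eqref{eq:volterra}, \eqref{eq:null} and continuity in $s$, for almost every $\eta$ we have
$$
\int_0^sQ(r)\rho(s-r,r)\,dr=0\quad\hbox{for all }0<s<\tau_-(\eta).
$$
Taking difference quotients at a Lebesgue point $s$ of $Q\rho(0,\cdot)$ gives
$$
c|Q(s)|\leq|Q(s)\rho(0,s)|\leq C\int_0^s|Q(r)|\,dr.
$$
Gronwall's inequality yields $Q=0$ almost everywhere, and $q_1=q_2$ follows from \eqref{eq:null}.
\end{proof}

\end{document}
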